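# A greedy proof of the large deviation theorem for Strassen's optimal transport problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu determined the large deviation behaviour of the least probability, over all couplings of two product measures, that the average cost exceeds a threshold. We give a short proof of his theorem, under weaker hypotheses and without any transport duality. The hard bound follows from a greedy coupling on finitely many rectangles. His moderate deviation and central limit theorems follow with little extra work.

## 1. The theorem

Let $P_X,P_Y$ be probability measures on Polish spaces $\mathcal X,\mathcal Y$, and let $c:\mathcal X\times\mathcal Y\to[0,\infty]$ be lower semicontinuous. Write $\Pi(\cdot,\cdot)$ for the set of couplings, and put

$$
c_n(x,y)=\frac1n\sum_{i=1}^n c(x_i,y_i),\qquad
G_n(\alpha)=\inf_{\pi\in\Pi(P_X^{\otimes n},P_Y^{\otimes n})}\pi\{c_n>\alpha\}.
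$$

Let $S$ and $T$ be the spaces of probability measures on $\mathcal X$ and $\mathcal Y$, with their weak topologies. For $s\in S$ and $t\in T$, define the transport cost and the relative entropies

$$
\mathcal E(s,t)=\min_{\gamma\in\Pi(s,t)}\int c\,d\gamma,\qquad I(s)=D(s\|P_X),\qquad J(t)=D(t\|P_Y).
$$

The minimum is attained [V, Theorem 4.1]. Set $\alpha_0=\mathcal E(P_X,P_Y)$ and, with $\inf\emptyset=\infty$,

$$
\begin{aligned}
f(\alpha)&=\inf\{\max(I(s),J(t)):\ \mathcal E(s,t)\le\alpha\},\\
g_X(\alpha)&=\inf\Big\{I(s):\ \inf_{t:\,J(t)\le I(s)}\mathcal E(s,t)>\alpha\Big\},\\
g_Y(\alpha)&=\inf\Big\{J(t):\ \inf_{s:\,I(s)\le J(t)}\mathcal E(s,t)>\alpha\Big\},\qquad g=\min(g_X,g_Y).
\end{aligned}\tag{1}
$$

The function $g$ is nondecreasing. We write $g(\alpha-)$ for its left limit.

**Theorem 1.** Suppose that $\mathcal E:S\times T\to[0,\infty]$ is continuous.

1. If $\alpha<\alpha_0$, then
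$$\lim_{n\to\infty}-\frac1n\log(1-G_n(\alpha))=f(\alpha).$$
2. If $\alpha>\alpha_0$, then
$$g(\alpha-)\le\liminf_{n\to\infty}-\frac1n\log G_n(\alpha)\le\limsup_{n\to\infty}-\frac1n\log G_n(\alpha)\le g(\alpha).$$

### Previous work

For finite alphabets, Yu and Tan [YT, Proposition II.2] found the exponent in part 1 and a lower bound on the exponent in part 2. Yu [Y, Theorem 4] proved Theorem 1 assuming that $\mathcal E$ is *uniformly* continuous for the Lévy–Prokhorov metrics and that $\inf c<\alpha<\sup c$. His later paper [Y2] relates the problem to isoperimetry in product spaces. I know of no other proof of the full theorem.

The proof in [Y] first reduces the problem to empirical measures, using Kantorovich duality, a layer-cake decomposition and analytic sets. Its longest part is the first inequality of part 2, for which Yu remarks that "it seems difficult to construct an explicit coupling" [Y, §4.2.1]. He therefore passes to Strassen's dual problem, splits it into two cases, excises a neighbourhood of $P_X$, and discretizes the dual sets. The resulting approximation parameters are then removed by a series of closedness and semicontinuity arguments.

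### What is new

The contribution is the proof, and mainly the construction of that coupling (Lemma 3 and Step 1). The idea is as follows. Below the rate $g(\alpha-)$, every atypical empirical measure has an admissible partner on the other side that is exponentially more likely. If the rarest measures are served first, the partners never run out of mass.

This replaces the entire dual argument. Neither Strassen's nor Kantorovich's theorem is used in the proof of Theorem 1, and no result of [Y] is assumed. The proof also needs only continuity of $\mathcal E$, and it does not need $\inf c<\alpha<\sup c$.

Several other ingredients have precedents. Lemma 2 is Yu's "nested formula" [Y, Theorem 3]. He also sketches a primal argument for it by measurable selection, which we replace by a random permutation. Steps 2 and 3 are shortened forms of his test-set arguments. Step 4 is the usual change of measure from large deviation lower bounds.

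### Standard results used

For a sequence $x$ of length $n$, let $L_x=\frac1n\sum_i\delta_{x_i}$. Let $\mu_n$ and $\nu_n$ be the laws of this empirical measure under $P_X^{\otimes n}$ and $P_Y^{\otimes n}$.

**Sanov's theorem** [DZ, Theorem 6.2.10]. The sequence $\mu_n$ satisfies the large deviation principle with rate function $I$. This function is convex, has compact sublevel sets, and vanishes exactly at $P_X$. We use the two bounds in the following form, where $a$ is real.

- **(L)** If an open set $U$ contains a point with $I<a$, then $\mu_n(U)\ge e^{-na}$ for large $n$.
- **(U)** If $I>a$ on a closed set $F$, then there is $b>a$ such that $\mu_n(F)\le e^{-nb}$ for large $n$.

In (U) one can take $b>a$ because $\inf_F I$ is attained or infinite. The same statements hold for $\nu_n$ and $J$.

**The tube lemma** [M, §26]. An open set containing a product $K\times K'$ of compact sets contains an open rectangle $U\times V\supseteq K\times K'$.

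**Birkhoff's theorem** [B]. Every doubly stochastic matrix is a convex combination of permutation matrices.

## 2. Two lemmas

**Lemma 2.** $\displaystyle G_n(\alpha)=\inf_{\pi\in\Pi(\mu_n,\nu_n)}\pi\{\mathcal E>\alpha\}$.

*Proof.* The couplings of $L_x$ and $L_y$ are the measures $\frac1n\sum_{i,j}M_{ij}\delta_{(x_i,y_j)}$ with $M$ doubly stochastic. (To find $M$, share the mass of each atom equally among the index pairs representing it.) By Birkhoff's theorem,

$$
\mathcal E(L_x,L_y)=\min_\sigma\frac1n\sum_i c(x_i,y_{\sigma(i)}),\tag{2}
$$

where $\sigma$ ranges over permutations. In particular $\mathcal E(L_x,L_y)\le c_n(x,y)$, which proves "$\ge$".

Conversely, let $\pi\in\Pi(\mu_n,\nu_n)$. Draw $(s,t)$ from $\pi$. Then draw $X$ from $P_X^{\otimes n}$ conditioned on $L_X=s$, and $Y$ from $P_Y^{\otimes n}$ conditioned on $L_Y=t$. Thus $X\sim P_X^{\otimes n}$, $Y\sim P_Y^{\otimes n}$ and $(L_X,L_Y)\sim\pi$.

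Let $\sigma$ be the lexicographically first minimizer in (2) for $(X,Y)$, and let $\tau$ be an independent uniform permutation. Put

$$X'_i=X_{\tau(i)},\qquad Y'_i=Y_{\sigma(\tau(i))}.$$

Each of $\tau$ and $\sigma\circ\tau$ is uniform given $(X,Y)$, and so is independent of $(X,Y)$. Hence $X'\sim P_X^{\otimes n}$ and $Y'\sim P_Y^{\otimes n}$. Since $c_n(X',Y')=\mathcal E(L_X,L_Y)$, this proves "$\le$". ∎

A *subcoupling* of probability measures $\mu,\nu$ is a measure $\rho$ whose marginals are at most $\mu$ and $\nu$. Subtracting these marginals from $\mu$ and $\nu$ leaves *residuals* $\mu',\nu'$ with a common total mass $m$. Then $\rho+m^{-1}\mu'\otimes\nu'$ is a coupling, the *completion* of $\rho$. If $m=0$, the completion is $\rho$ itself.

**Lemma 3 (greedy coupling).** Let $\mu,\nu$ be probability measures, and let $U_i\times V_i$, $1\le i\le N$, be measurable rectangles, possibly overlapping. Suppose that each has a designated *light* side, of mass $m_i$, and that its other side has mass at least $Nm_i$. Here $U_i$ is weighed by $\mu$ and $V_i$ by $\nu$.

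Then there is a coupling of $\mu,\nu$ under which almost every pair having a coordinate in a light side lies in $\bigcup_i U_i\times V_i$.

*Proof.* Number the rectangles so that $m_1\le\dots\le m_N$. Starting from zero, we build a subcoupling in $N$ rounds. Round $i$ adds mass at most $m_i$, all on $U_i\times V_i$, and leaves no residual mass on the light side of that rectangle.

Let $\mu',\nu'$ be the residuals before round $i$. By symmetry, suppose that $U_i$ is the light side. The earlier rounds used mass at most $(i-1)m_i$, so

$$
\nu'(V_i)\ge Nm_i-(i-1)m_i\ge m_i\ge\mu'(U_i).
$$

If $\mu'(U_i)=0$, add nothing. Otherwise add $\mu'|_{U_i}\otimes\nu'|_{V_i}\,/\,\nu'(V_i)$. Its first marginal is $\mu'|_{U_i}$ and its second is at most $\nu'$, as required.

After round $N$ the residuals vanish on all light sides. The completion is therefore the desired coupling. ∎

## 3. Proof of Theorem 1

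Write $G_n=G_n(\alpha)$. There are four inequalities to prove. Each is trivial if the number $r$, or the point $s$, chosen at the start of its step does not exist.

### Step 1. If $\alpha>\alpha_0$, then $\liminf-\frac1n\log G_n\ge g(\alpha-)$.

Fix $0\le r<g(\alpha-)$. The open set $O=\{\mathcal E<\alpha\}$ contains an open rectangle $U_0\times V_0$ around $(P_X,P_Y)$.

Let $s$ belong to the compact set $\{I\le r\}\setminus U_0$. Then $0<I(s)<g_X(\alpha')$ for some $\alpha'<\alpha$. By the definition of $g_X$, there is $t$ with $J(t)\le I(s)$ and $(s,t)\in O$. Replace $t$ by $(1-\varepsilon)t+\varepsilon P_Y$, with $\varepsilon>0$ so small that $(s,t)$ stays in $O$. By convexity, now $J(t)\le(1-\varepsilon)I(s)<I(s)$.

Choose $a$ with $J(t)<a<I(s)$. Since $\{I>a\}$ is open, there is an open rectangle $U\times V\subseteq O$ around $(s,t)$ with $\overline U\subseteq\{I>a\}$. By (U) and (L),

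$$
\mu_n(U)/\nu_n(V)\longrightarrow0.
$$

Call $U$ the light side of this rectangle. Finitely many such light sides cover $\{I\le r\}\setminus U_0$. Symmetrically, using $g_Y$, there are finitely many open rectangles $U\times V\subseteq O$ with $\nu_n(V)/\mu_n(U)\to0$ whose light sides $V$ cover $\{J\le r\}\setminus V_0$.

The combined list of rectangles does not depend on $n$. So for large $n$, Lemma 3 applies to it and gives a coupling $\pi_n$ of $\mu_n,\nu_n$.

Let $U^*$ be the union of $U_0$ and the light sides in $S$, and let $V^*$ be the union of $V_0$ and the light sides in $T$. These are open sets containing $\{I\le r\}$ and $\{J\le r\}$. A pair in $U^*\times V^*$ either lies in $U_0\times V_0$ or has a coordinate in a light side. Hence $\pi_n$-almost every such pair lies in $O$. By Lemma 2 and (U), for large $n$,

$$
G_n\le\mu_n(S\setminus U^*)+\nu_n(T\setminus V^*)\le2e^{-nr}.
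$$

Let $r\uparrow g(\alpha-)$.

### Step 2. $\limsup-\frac1n\log G_n\le g(\alpha)$.

Lemma 2 and the union bound show that

$$
\mathcal E>\alpha\ \text{ on }U\times V\quad\Longrightarrow\quad G_n\ge\mu_n(U)-\nu_n(T\setminus V).\tag{3}
$$

Let $s$ satisfy the constraint defining $g_X(\alpha)$, with $a=I(s)<\infty$. Then $\mathcal E>\alpha$ on $\{s\}\times\{J\le a\}$. By the tube lemma, $\mathcal E>\alpha$ on an open rectangle $U\times V$ containing this product. By (3), (L) and (U), there is $b>a$ such that, for every $a'\in(a,b)$ and all large $n$,

$$
G_n\ge e^{-na'}-e^{-nb}\ge\tfrac12e^{-na'}.
$$

Letting $a'\downarrow a$ and taking the infimum over $s$ gives the bound $g_X(\alpha)$. The bound $g_Y(\alpha)$ is symmetric. This completes part 2.

### Step 3. $\liminf-\frac1n\log(1-G_n)\ge f(\alpha)$.

Fix $0\le r<f(\alpha)$. Then $\mathcal E>\alpha$ on $\{I\le r\}\times\{J\le r\}$, and hence on an open rectangle $U\times V$ containing this product. By (3) and (U), for large $n$,

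$$
1-G_n\le\mu_n(S\setminus U)+\nu_n(T\setminus V)\le2e^{-nr}.
$$

Let $r\uparrow f(\alpha)$.

### Step 4. $\limsup-\frac1n\log(1-G_n)\le f(\alpha)$.

Fix a real $r>f(\alpha)$. There is a probability measure $\gamma$ with $\int c\,d\gamma\le\alpha$ whose marginals $s,t$ satisfy $I(s),J(t)<r$.

We may assume that either $c=\alpha$ holds $\gamma$-almost surely, or $\int c\,d\gamma<\alpha$. Indeed, if the first alternative fails, then $\gamma\{c<\alpha\}>0$. The marginals of $\gamma'=\gamma(\,\cdot\mid c<\alpha)$ are bounded by constant multiples of $s$ and $t$, so they have finite relative entropy. Replace $\gamma$ by $(1-\varepsilon)\gamma+\varepsilon\gamma'$. The mean cost is now below $\alpha$, and by convexity the entropies stay below $r$ for small $\varepsilon$.

In either case, the law of large numbers gives $\gamma^{\otimes n}(F_n)\to1$, where

$$
F_n=\Big\{(x,y):\ c_n(x,y)\le\alpha,\ \ \prod_i\frac{ds}{dP_X}(x_i)\le e^{nr},\ \ \prod_i\frac{dt}{dP_Y}(y_i)\le e^{nr}\Big\}.
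$$

The two density bounds make $e^{-nr}\gamma^{\otimes n}|_{F_n}$ a subcoupling of $P_X^{\otimes n}$ and $P_Y^{\otimes n}$. Its completion shows that

$$1-G_n\ge e^{-nr}\gamma^{\otimes n}(F_n).$$

Let $r\downarrow f(\alpha)$. This completes part 1 and the proof of Theorem 1. ∎

**Remark.** Step 4 does not require $f$ to be continuous at $\alpha$, a property used in [Y, §4.1]. That property can fail even when $\inf c<\alpha<\sup c$. For example, let $\mathcal X=\{0,1,2\}$, let $\mathcal Y$ be a point, let $c(x,y)=x$, and let $P_X$ be uniform on $\{1,2\}$. Then $f(1)=\log2$, while $f(\alpha)=\infty$ for $\alpha<1$.

## 4. Moderate deviations and the central limit regime

We now deduce the two companion results [Y, Theorems 5 and 6]. As in [Y], assume that $\mathcal X,\mathcal Y$ are finite, that $P_X,P_Y$ have full support, and that $c$ is finite.

In this section $s\in\mathbb R^{\mathcal X}$ and $t\in\mathbb R^{\mathcal Y}$ denote vectors whose coordinates sum to zero. Let $\mathcal D$ be the set of optimal dual potentials: the pairs $(\phi,\psi)$ with $\phi(x)+\psi(y)\le c(x,y)$ for all $x,y$ and $\langle\phi,P_X\rangle+\langle\psi,P_Y\rangle=\alpha_0$. Put

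$$
\theta(s,t)=\max_{(\phi,\psi)\in\mathcal D}\big(\langle\phi,s\rangle+\langle\psi,t\rangle\big),\qquad
\tilde I(s)=\sum_x\frac{s(x)^2}{2P_X(x)},\qquad
\tilde J(t)=\sum_y\frac{t(y)^2}{2P_Y(y)}.
$$

Define $\tilde f,\tilde g$ by (1), with $(\theta,\tilde I,\tilde J)$ in place of $(\mathcal E,I,J)$. In the arXiv text of [Y, Theorem 5], the inner constraint $\tilde J(t)\le\tilde I(s)$ is misprinted with the inequality reversed. The direction used here is the one described after that theorem, and the one that gives [Y, Corollary 2].

Let $\Phi_X,\Phi_Y$ be the Gaussian limit laws of $\sqrt n(L_X-P_X)$ and $\sqrt n(L_Y-P_Y)$, and put

$$\Lambda(\Delta)=\inf_{\pi\in\Pi(\Phi_X,\Phi_Y)}\pi\{\theta>\Delta\}.$$

**Theorem 4.** Let $a_n>0$, $\Delta\in\mathbb R$ and $H_n=G_n(\alpha_0+\Delta/\sqrt{na_n})$.

1. Suppose that $a_n\to0$ and $na_n\to\infty$. If $\Delta<0$, then $-a_n\log(1-H_n)\to\tilde f(\Delta)$. If $\Delta>0$, then all limit points of $-a_n\log H_n$ in $[0,\infty]$ lie in $[\tilde g(\Delta-),\tilde g(\Delta)]$.
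2. Suppose that $a_n=1$. Then all limit points of $H_n$ lie in $[\Lambda(\Delta),\Lambda(\Delta-)]$.

*Proof.* By linear programming duality, $\mathcal E$ is the maximum of finitely many linear functions, one for each vertex of the dual polyhedron (normalized by fixing one value of $\phi$). Near $(P_X,P_Y)$, only the vertices in $\mathcal D$ can attain this maximum. By weak duality, no other element of $\mathcal D$ gives a larger value. Hence

$$
\mathcal E(P_X+s,P_Y+t)=\alpha_0+\theta(s,t)\quad\text{for all sufficiently small }s,t.\tag{4}
$$

Since $\theta$ is positively homogeneous, it is everywhere a maximum of finitely many linear functions, and so is continuous.

Let $\tilde\mu_n,\tilde\nu_n$ be the laws of $\sqrt{na_n}(L_X-P_X)$ and $\sqrt{na_n}(L_Y-P_Y)$, and put

$$
\tilde H_n=\inf_{\pi\in\Pi(\tilde\mu_n,\tilde\nu_n)}\pi\{\theta>\Delta\}.\tag{5}
$$

By Hoeffding's inequality, under any coupling the empirical measures leave the range of (4) with probability at most $Ce^{-\kappa n}$, for constants $C,\kappa>0$. Lemma 2 therefore gives $|H_n-\tilde H_n|\le Ce^{-\kappa n}$.

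It suffices to prove both parts for $\tilde H_n$. For part 2 this is clear. For part 1 it follows from $|u^{a}-v^{a}|\le|u-v|^{a}$, valid for $u,v\ge0$ and $0<a\le1$, together with $(Ce^{-\kappa n})^{a_n}\to0$.

*Part 1.* By the moderate deviation theorem for i.i.d. vectors [DZ, Theorem 3.7.1], $\tilde\mu_n$ and $\tilde\nu_n$ satisfy large deviation principles with speed $1/a_n$ and rate functions $\tilde I$ and $\tilde J$.

Steps 1–3 used only the formula of Lemma 2, continuity of $\mathcal E$, and large deviation principles whose rate functions are convex, have compact sublevel sets and have unique zeros. They therefore apply to (5), with $\theta$ in place of $\mathcal E$, $(0,0)$ in place of $(P_X,P_Y)$, and $1/a_n$ in place of $n$ in the exponents.

It remains to replace Step 4. Let $\theta(s,t)\le\Delta<0$ and $\lambda>1$. Then $\theta<\Delta$ on an open rectangle $U\times V$ around $(\lambda s,\lambda t)$. Completing the subcoupling $\tilde\mu_n|_U\otimes\tilde\nu_n|_V/\max(\tilde\mu_n(U),\tilde\nu_n(V))$ gives $1-\tilde H_n\ge\min(\tilde\mu_n(U),\tilde\nu_n(V))$. Hence

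$$
\limsup-a_n\log(1-\tilde H_n)\le\lambda^2\max(\tilde I(s),\tilde J(t)).
$$

Let $\lambda\downarrow1$ and take the infimum over $(s,t)$.

*Part 2.* Now $\tilde\mu_n\to\Phi_X$ and $\tilde\nu_n\to\Phi_Y$ weakly. Choose couplings within $1/n$ of the infimum in (5). They form a tight sequence, and every subsequential limit couples $\Phi_X$ and $\Phi_Y$. Since $\{\theta>\Delta\}$ is open, the portmanteau theorem gives $\liminf\tilde H_n\ge\Lambda(\Delta)$.

Conversely, let $(Z,W)$ be any coupling of $\Phi_X,\Phi_Y$. By Skorokhod's representation theorem, each of the two weak convergences can be realized almost surely. Sample the two sequences conditionally on their limits being $Z$ and $W$. This gives $Z_n\sim\tilde\mu_n$ and $W_n\sim\tilde\nu_n$ with $(Z_n,W_n)\to(Z,W)$ almost surely. For every $\Delta'<\Delta$,

$$
\limsup\tilde H_n\le\limsup\mathbb P\{\theta(Z_n,W_n)>\Delta\}\le\mathbb P\{\theta(Z,W)>\Delta'\}.
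$$

Take the infimum over $(Z,W)$ and let $\Delta'\uparrow\Delta$. ∎
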